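# Continuum Limits of Quantum Fields on the Fuzzy Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the large-$N$ limit of the quartic scalar field on the fuzzy sphere, at every positive coupling. The limit differs from the $\phi^4$ theory of the round sphere by a nonlocal interaction, and it violates reflection positivity. We show that a sextic term of size $1/\log N$ in the potential cancels this anomaly, and we classify the limits in total variation of all even potentials of degree at most six.

*MSC class:* Primary 81T08; secondary 81T75, 46L87, 60B20.

*Keywords:* fuzzy sphere, constructive field theory, UV/IR mixing, reflection positivity.

## 1 Introduction

A quantum field theory is usually defined by reducing it to finitely many degrees of freedom and then removing the cutoff. On the two-sphere, a lattice cutoff breaks rotation invariance. The fuzzy sphere [1] keeps this symmetry by replacing functions with the matrix algebra $\mathcal A_N=M_{N+1}(\mathbb C)$, and it was soon proposed as a regulator for scalar fields [2].

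The geometry of this approximation is well understood. Rieffel [3] proved that $\mathcal A_N$ converges to $\mathbb S^2$ as a quantum metric space. D'Andrea, Lizzi and Várilly [4] showed that the Bloch coherent states, with the distance given by the Dirac operator $D_N=1+\sum_kJ_k\otimes\sigma_k$, converge to the round sphere; see also [5, 6]. These results concern matrices of bounded Lipschitz norm, whereas a quantum field fluctuates at every frequency up to $N$. They leave open the original question: do interacting fields on the fuzzy sphere converge, and to what?

Let $\tau$ be the normalized trace and $\Delta=\sum_k[J_k,[J_k,\cdot\,]]$. For a hermitian matrix $\Phi$, the normalized trace of $[D_N,\Phi]^*[D_N,\Phi]$ is $\tau(\Phi\Delta\Phi)$. The scalar field with potential $W_N$ is the probability measure proportional to
$$
\exp\Big(-\tfrac12\tau\big(\Phi(\Delta+\tfrac14)\Phi\big)-\tau\big(W_N(\Phi)\big)\Big)\,d\Phi . \tag{1.1}
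$$
The reference mass term $\frac14$ is only a convenience. Any even potential of degree at most six can be written, up to a constant, as
$$
W_N(x)=\frac{s}{c_N}\,x^6+(\lambda-15s)\,x^4+b_Nx^2,\qquad c_N:=\sum_{\ell=0}^N\frac4{2\ell+1}\sim2\log N. \tag{1.2}
$$
The standard model has $s=0$. For that model, Chu, Madore and Steinacker [7] found at one loop a nonlocal term that survives as $N\to\infty$. This "noncommutative anomaly" is a form of UV/IR mixing. To our knowledge, the limit has not been constructed beyond perturbation theory.

Let $\mu$ be the free field on $\mathbb S^2$. We prove that for all $\lambda>0$, $s\ge0$ and $r\in\mathbb R$, with an explicit choice of $b_N$, the measures (1.1) converge in total variation to the measure proportional to
$$
\exp\Big(-\lambda\int{:}\phi^4{:}\;-\;r\int{:}\phi^2{:}\;-\;(24s-4\lambda)\;{:}\!\iint\frac{(\phi(x)-\phi(y))^2}{|x-y|^2}\,dx\,dy\,{:}\Big)\,d\mu(\phi). \tag{1.3}
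$$
All correlation functions converge too (Theorem 4.3 and Corollary 4.4). This has two consequences.

First, the standard quartic model has the wrong limit. For $s=0$ and every $\lambda>0$, the measure (1.3) is not reflection positive (Theorem 4.5). No tuning of the mass, the coupling and the field normalization helps: every limit in total variation of quartic models is either free or not reflection positive (Theorem 4.6).

Second, the defect can be repaired without changing the kinetic term. For $s=\lambda/6$ the nonlocal term in (1.3) vanishes, so the potential
$$
W_N(x)=\frac{\lambda}{6c_N}\,x^6-\frac{3\lambda}2\,x^4+b_Nx^2
$$
gives exactly the local $\phi^4$ theory of the round sphere. The reason is that the sextic term has its own anomaly, which is of order $\log N$ and has the opposite sign. We also obtain every local $P(\phi)_2$ theory by Wick ordering the matrix interaction.

Sect. 2 recalls the facts on Gaussian fields that we need. Sect. 3 computes the Wick expansion of the potential and compares it with earlier work. In Sect. 4 we prove bounds uniform in $N$, take the limit, and determine which limits can occur.

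## 2 Preliminaries on Euclidean fields

For the standard material in this section we refer to [8, 9]. The area measure $dx$ on $\mathbb S^2$ has total mass one, and $\Delta$ also denotes the positive Laplacian. Let $Y_\alpha$, $\alpha=(\ell,m)$, be real orthonormal spherical harmonics, with $Y_0=1$. The operator $C=(\Delta+\frac14)^{-1}$ has eigenvalues $C_\alpha=C_\ell=(\ell+\frac12)^{-2}$. Its kernel has a logarithmic singularity.

Let $\xi_\alpha$ be independent centred Gaussian variables of variance $C_\alpha$, with joint law $\mu$ and expectation $\mathbb E$. The *free field* is $\phi=\sum_\alpha\xi_\alpha Y_\alpha$. We write $\phi_M$ for the sum over $\ell\le M$, and $E_M$ for the conditional expectation given these modes. Norms $\|\cdot\|_{L^p}$ refer to $\mu$.

Let $\xi'$ be an independent copy of $\xi$, with expectation $\mathbb E'$. The *Wick product* of a polynomial is ${:}F(\xi){:}=\mathbb E'F(\xi+i\xi')$. Wick's theorem states that
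$$
F(\xi)={:}\widetilde F(\xi){:}\,,\qquad\text{where}\quad\widetilde F(\xi)=\mathbb E'F(\xi+\xi'). \tag{2.1}
$$
If $F=\sum t_{\alpha_1\dots\alpha_d}\xi_{\alpha_1}\cdots\xi_{\alpha_d}$, then
$$
\|{:}F{:}\|_{L^2}^2\le d!\sum|t_{\alpha_1\dots\alpha_d}|^2\,C_{\alpha_1}\cdots C_{\alpha_d}, \tag{2.2}
$$
and $E_M{:}F{:}$ is obtained by deleting the terms with some $\ell_i>M$. Polynomials of degree at most $d$, and their $L^2$ limits, satisfy the hypercontractive estimate $\|F\|_{L^q}\le q^{d/2}\|F\|_{L^2}$ for $q\ge2$.

The following argument is due to Nelson [10].

**Lemma 2.1.** *Let $U$ be a real polynomial of degree at most $d$. Suppose there are $A,\eta>0$ such that, for all $M\ge1$,*
$$
\|U-E_MU\|_{L^2}\le AM^{-\eta},\qquad E_MU\ge-A\log^d(2+M).
$$
*Then for each $p<\infty$, $\|e^{-U}\|_{L^p}$ is bounded in terms of $A,\eta,d,p$ only.*

*Proof.* Put $k_M=A\log^d(2+M)+1$ and $q_M=(M^\eta/eA)^{2/d}$. Choose $M_0$ with $q_{M_0}\ge2$. For $M\ge M_0$, Chebyshev's inequality and hypercontractivity give
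$$
\mu(-U>k_M)\le\mu(|U-E_MU|>1)\le\big(q_M^{d/2}AM^{-\eta}\big)^{q_M}=e^{-q_M}.
$$
Hence $\mathbb Ee^{-pU}\le e^{pk_{M_0}}+\sum_{M\ge M_0}e^{pk_{M+1}-q_M}<\infty$. ∎

For smooth $g$, the variables ${:}\int\phi_M^kg\,dx{:}$ converge in $L^2$ to a limit ${:}\phi^k{:}(g)$, written $\int{:}\phi^k{:}$ when $g=1$. If $P$ is a real polynomial of even degree with positive leading coefficient, the *$P(\phi)_2$ measure* is proportional to $\exp(-\int{:}P(\phi){:})\,\mu$.

Let $H$ be the operator with $HY_{\ell m}=H_\ell Y_{\ell m}$, where $H_\ell=1+\frac12+\dots+\frac1\ell$ and $H_0=0$. The Legendre polynomials satisfy $\int_{-1}^1(1-P_\ell(u))(1-u)^{-1}du=2H_\ell$. The Funk–Hecke formula therefore gives, for smooth $h$,
$$
Hh(x)=2\int\frac{h(x)-h(y)}{|x-y|^2}\,dy,\qquad\langle h,Hh\rangle=\iint\frac{(h(x)-h(y))^2}{|x-y|^2}\,dx\,dy. \tag{2.3}
$$

**Definition 2.2.** For real $\lambda,\beta,r$, let
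$$
U_{\lambda,\beta,r}:=\lambda\int{:}\phi^4{:}+\sum_\alpha(r+\beta H_\ell)\,{:}\xi_\alpha^2{:}\,,
$$
where the series converges in $L^2$. If $e^{-U_{\lambda,\beta,r}}$ is integrable, $\nu_{\lambda,\beta,r}$ denotes the probability measure proportional to $e^{-U_{\lambda,\beta,r}}\mu$.

By (2.3), the measure (1.3) is $\nu_{\lambda,24s-4\lambda,r}$. The usual $\phi^4_2$ measure is $\nu_{\lambda,0,r}$.

Let $\vartheta$ be the reflection in the equator. A *reflection positive* measure $\nu$ satisfies in particular
$$
\mathbb E_\nu\big[\phi(f)\,\phi(f\circ\vartheta)\big]\ge0 \tag{2.4}
$$
for all real smooth $f$ supported in the open upper hemisphere. This is the positivity of the inner product of the associated quantum theory. The $P(\phi)_2$ measures have this property [11].

Below, $A$ denotes constants independent of $N$, $M$ and $L$. They may depend on degrees and on bounds for the couplings.

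## 3 Scalar fields on the fuzzy sphere

### 3.1 The free field

Let $N=2j\ge1$ and $n=N+1$, and let $J_k$ be the generators of the spin-$j$ representation. The norms $\|a\|_p=\tau(|a|^p)^{1/p}$ on $\mathcal A_N$ increase with $p$ and satisfy Hölder's inequality.

Under $SU(2)$ we have $\mathcal A_N=\bigoplus_{\ell=0}^NV_\ell$, and $\Delta=\ell(\ell+1)$ on $V_\ell$. Each irreducible summand occurs once, so every equivariant linear map on $\mathcal A_N$ is a scalar on each $V_\ell$. By the Clebsch–Gordan rule, products of elements of $V_\ell$ and $V_L$ lie in the sum of the $V_{\ell'}$ with $|\ell-L|\le\ell'\le\ell+L$.

Let $|x)$ be the Bloch coherent state at $x\in\mathbb S^2$, and let $T(f)=n\int f(x)\,|x)(x|\,dx$. For $\ell\le N$ one has [12]
$$
T(Y_\alpha)=w_\ell\widehat Y_\alpha,\qquad(x|\widehat Y_\alpha|x)=w_\ell Y_\alpha(x),\qquad w_\ell=\prod_{i=1}^\ell\Big(\frac{n-i}{n+i}\Big)^{1/2},
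$$
where the *fuzzy harmonics* $\widehat Y_\alpha$ are hermitian and orthonormal for $\tau$. Moreover $\tau(T(f))=\int f$ and $\|T(f)\|\le\|f\|_\infty$, and $\|T(f)T(g)-T(fg)\|\to0$ for smooth $f,g$ [13]. Thus each $\widehat Y_\alpha$ is bounded in operator norm as $N\to\infty$, and
$$
\lim_{N\to\infty}\tau(\widehat Y_{\alpha_1}\cdots\widehat Y_{\alpha_d})=\int Y_{\alpha_1}\cdots Y_{\alpha_d}\,dx. \tag{3.1}
$$

Put $\Phi=\sum_{\ell\le N}\xi_\alpha\widehat Y_\alpha$, and let $\Phi_M$ be the part with $\ell\le M$. Under $\mu$, the law of $\Phi$ is (1.1) with $W_N=0$.

**Definition 3.1.** The *matrix model with interaction* $U_N=U_N(\Phi)$ is the probability measure $\nu_N$ proportional to $e^{-U_N}\mu$.

For $U_N=\tau(W_N(\Phi))$, the law of $\Phi$ under $\nu_N$ is (1.1). The modes with $\ell>N$ remain free and independent of $\Phi$; they serve only to put all the models on one probability space. Convergence in total variation means convergence of the densities in $L^1(\mu)$.

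### 3.2 The crossing coefficients

For $\ell\le N$, define
$$
\mathcal R_\ell(X):=\frac1{2\ell+1}\sum_m\widehat Y_{\ell m}X\widehat Y_{\ell m}.
$$
By Schur's lemma, $\sum_m\widehat Y_{\ell m}^2=2\ell+1$. So $\mathcal R_\ell$ is unital, trace preserving and completely positive, hence a contraction for every $\|\cdot\|_p$. It is also equivariant and symmetric. Let $R(\ell,L)\in[-1,1]$ be its eigenvalue on $V_L$, and let $\pi(L)=(2L+1)/n^2$, a probability measure on $\{0,\dots,N\}$.

Up to normalization the $R(\ell,L)$ are $6j$-symbols, and (ii) and (iii) below are forms of their classical identities. We include a short derivation.

**Lemma 3.2.** *The following hold for $0\le\ell,\ell',L\le N$.*

(i) *$R(\ell,L)=R(L,\ell)$. For hermitian $X\in V_L$ with $\|X\|_2=1$,*
$$\sum_m\|[X,\widehat Y_{\ell m}]\|_2^2=2(2\ell+1)\big(1-R(\ell,L)\big).$$

(ii) $\sum_L\pi(L)R(\ell,L)R(\ell',L)=\delta_{\ell\ell'}/(2\ell+1)$.

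(iii) *If $L\ge1$, then*
$$R(\ell,L-1)-R(\ell,L)=\frac{2\ell(\ell+1)}{L(n^2-L^2)}\sum_{i<L}(2i+1)R(\ell,i).$$

(iv) $1-R(\ell,L)\le4\,\ell(\ell+1)L(L+1)/n^2$.

*Proof.* The expression $(2\ell+1)(2L+1)R(\ell,L)=\sum_{m,m'}\tau\big((\widehat Y_{\ell m}\widehat Y_{Lm'})^2\big)$ is symmetric in $\ell$ and $L$. Expanding the commutator gives the rest of (i).

The map $X\mapsto aXa^*$ on $\mathcal A_N$ has trace $n^2|\tau(a)|^2$. Computing the trace of $\mathcal R_\ell\mathcal R_{\ell'}$ in this way gives (ii).

Since $\mathcal R_1=1-\Delta/(2j(j+1))$, we have
$$
R(1,L)=u_L:=1-\frac{2L(L+1)}{n^2-1}.
$$
The power $\mathcal R_1^i$ is a sum of maps $X\mapsto aXa^*$ with $a\in\bigoplus_{\ell\le i}V_\ell$. Hence $\mathcal R_1^i\mathcal R_L$ has trace zero for $i<L$. In other words, $R_L:=R(\cdot,L)$ is orthogonal in $L^2(\pi)$ to the function $\ell\mapsto u_\ell^i$ for $i<L$.

By (ii), the $R_L$ form an orthogonal basis, and the $u_\ell$ are distinct. So the $R_L$ are the orthogonal polynomials in $u_\ell$ for the measure $\pi$. They have squared norm $1/(2L+1)$ and value $1$ at $u_0=1$. Their three-term recurrence therefore has the form
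$$
a_{L+1}(R_{L+1}-R_L)-a_L(R_L-R_{L-1})=-2\ell(\ell+1)(2L+1)R_L,
$$
with $a_0=0$ and $a_L$ independent of $\ell$. Summing gives
$$
a_L(R_{L-1}-R_L)=2\ell(\ell+1)\sum_{i<L}(2i+1)R_i .
$$
Set $\ell=1$ and use $\sum_{i<L}(2i+1)i(i+1)=\frac12L^2(L^2-1)$. This yields $a_L=L(n^2-L^2)$, proving (iii).

By (iii), $|R_{L-1}-R_L|\le2\ell(\ell+1)L/(n^2-L^2)$, and summation gives (iv) for $L\le n/2$. If $L>n/2$ and $\ell\ge1$, the right side of (iv) is at least $2$. The case $\ell=0$ is trivial. ∎

For a function $f$ on $\{0,\dots,N\}$, the map $\mathcal K_f:=\sum_\ell(2\ell+1)f(\ell)\mathcal R_\ell$ has eigenvalues
$$
\hat f(L)=\sum_\ell(2\ell+1)f(\ell)R(\ell,L).
$$
Taking $f(\ell)=C_\ell$ gives the map $\mathcal K(X)=\mathbb E(\Phi X\Phi)$, whose eigenvalues we call $\kappa(L)$. Note that $|\kappa(L)|\le\kappa(0)=c_N$ and $\mathbb E\Phi^2=c_N$.

The operator
$$
\Gamma:=c_N-\mathcal K,\qquad\text{with eigenvalues}\quad\gamma(L)=c_N-\kappa(L),
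$$
would vanish in a commutative algebra. It is the source of the anomaly.

**Lemma 3.3.** (i) *For $2\le q<\infty$ and $q'=q/(q-1)$,*
$$\|\hat f\|_{L^q(\pi)}\le\Big(\sum_\ell(2\ell+1)|f(\ell)|^{q'}\Big)^{1/q'}.$$

(ii) $\sum_\ell(2\ell+1)C_\ell\sqrt{1-R(\ell,L)}\le A\log(2+L)$.

(iii) *$0\le\gamma(L)\le\min\{2c_N,A\log(2+L)\}$, and $\gamma(L)\to2H_L$ as $N\to\infty$ with $L$ fixed.*

*Proof.* Part (i) follows by Riesz–Thorin interpolation between the bound $|R|\le1$ and Lemma 3.2(ii).

For (ii), use $(2\ell+1)C_\ell\le4/(\ell+1)$ and $\sqrt{1-R}\le\min\{\sqrt2,\,2(\ell+1)(L+1)/n\}$. The terms with $\ell+1\le n/(L+1)$ contribute at most $8$. The others contribute at most $4\sqrt2\,(1+\log(L+1))$.

Since $\gamma(L)=\sum_\ell(2\ell+1)C_\ell(1-R(\ell,L))$, the bounds in (iii) follow. Next, $\ell(\ell+1)C_\ell=1-\frac14C_\ell$, and $\sum_\ell(2\ell+1)R(\ell,i)=n^2\delta_{i0}$ by Lemma 3.2(ii). Lemma 3.2(iii) then gives
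$$
\gamma(L)-\gamma(L-1)=\frac2{L(n^2-L^2)}\Big(n^2-\frac14\sum_{i<L}(2i+1)\kappa(i)\Big).
$$
This tends to $2/L$, because $|\kappa(i)|\le c_N=o(n^2)$. Finally, $\gamma(0)=0$. ∎

### 3.3 Wick expansion of the potential

By Schur's lemma, $\mathbb E\Phi^4$ is a scalar, namely
$$
q_N:=2c_N^2+\sum_{\ell\le N}(2\ell+1)C_\ell\,\kappa(\ell).
$$
We trade the bare mass $b_N$ in (1.2) for a renormalized mass $r$ by setting
$$
b_N=r-6(\lambda-15s)\,c_N-15s\,q_N/c_N. \tag{3.2}
$$
For $s=0$ this is the usual commutative counterterm.

**Proposition 3.4.** *For the potential given by (1.2) and (3.2), $\tau(W_N(\Phi))$ differs by a constant from ${:}F_N(\Phi){:}$, where*
$$
F_N(X)=\lambda\tau(X^4)+\tau\big(X\Theta(X)\big)+\frac s{c_N}\Big(\tau(X^6)-6\tau\big(X^3\Gamma(X)\big)-3\tau\big(X^2\Gamma(X^2)\big)\Big).
$$
*Here $\Theta$ is equivariant, with eigenvalues*
$$
\theta(L)=r+(12s-2\lambda)\,\gamma(L)-s\,\frac{e(L)}{c_N}. \tag{3.3}
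$$
*The numbers $e(L)$ depend only on $N$ and $L$. They satisfy $e(0)=0$ and $|e(L)|\le Ac_N\log(2+L)$, and for fixed $L$ they are bounded as $N\to\infty$.*

*Proof.* By (2.1), we must compute $\mathbb E\,\tau(W_N(X+\Phi))$ for a fixed hermitian $X$. Write $c=c_N$ and omit constants. Counting the cyclic positions of the factors gives
$$
\begin{aligned}
\mathbb E\,\tau\big((X+\Phi)^4\big)&=\tau(X^4)+6c\,\tau(X^2)-2\tau\big(X\Gamma(X)\big),\\
\mathbb E\,\tau\big((X+\Phi)^6\big)&=\tau(X^6)+15c\,\tau(X^4)-6\tau\big(X^3\Gamma(X)\big)-3\tau\big(X^2\Gamma(X^2)\big)+Q(X),
\end{aligned}
$$
where
$$
Q(X)=\mathbb E\big[6\tau(X^2\Phi^4)+6\tau(X\Phi X\Phi^3)+3\tau(X\Phi^2X\Phi^2)\big].
$$
The quadratic form $Q$ is invariant, so it is determined by its values on hermitian unit vectors $X\in V_L$. Fix such an $X$, and put $B=i[X,\Phi]$. Then
$$
\begin{aligned}
2\tau(X^2\Phi^4)-2\tau(X\Phi X\Phi^3)&=\tau\big(B\cdot i[X,\Phi^3]\big)=2\tau(B^2\Phi^2)+\tau(B\Phi B\Phi),\\
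2\tau(X^2\Phi^4)-2\tau(X\Phi^2X\Phi^2)&=\tau\big((B\Phi+\Phi B)^2\big)=2\tau(B^2\Phi^2)+2\tau(B\Phi B\Phi).
\end{aligned}
$$
Hence
$$
Q(X)=15q_N-9\,\mathbb E\,\tau(B^2\Phi^2)-6\,\mathbb E\,\tau(B\Phi B\Phi).
$$

Write $B=\sum\xi_\alpha B_\alpha$, with $B_\alpha=i[X,\widehat Y_\alpha]$. From the definition of $\Gamma$,
$$
\sum C_\alpha\|B_\alpha\|_2^2=2\gamma(L),\qquad\sum C_\alpha B_\alpha\widehat Y_\alpha=i\gamma(L)X=-\sum C_\alpha\widehat Y_\alpha B_\alpha .
$$
Summing over the three Gaussian pairings, we obtain
$$
\mathbb E\,\tau(B^2\Phi^2)=2c\,\gamma(L)+\gamma(L)^2+\chi_1,\qquad\mathbb E\,\tau(B\Phi B\Phi)=\chi_2-2\gamma(L)^2,
$$
where the crossing pairings contribute
$$
\chi_1=\sum_{\alpha,\alpha'}C_\alpha C_{\alpha'}\,\tau(B_\alpha B_{\alpha'}\widehat Y_\alpha\widehat Y_{\alpha'}),\qquad\chi_2=\sum_\alpha C_\alpha\,\tau\big(B_\alpha\mathcal K(B_\alpha)\big).
$$
Thus $Q(X)=15q_N-18c\,\gamma(L)-e(L)$, with $e(L)=9\chi_1+6\chi_2-3\gamma(L)^2$.

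Now collect terms. The coefficient of $\tau(X^4)$ is $(\lambda-15s)+15s=\lambda$. The coefficient of $\gamma(L)$ is $-2(\lambda-15s)-18s=12s-2\lambda$. This proves the formula for $F_N$.

It remains to estimate $e(L)$. If $L=0$, then $B=0$ and $e(0)=0$. The trace in $\chi_1$ is bounded by $\|\widehat Y_{\alpha'}B_\alpha\|_2\|B_{\alpha'}\widehat Y_\alpha\|_2$. Apply the Cauchy–Schwarz inequality to the sum over $m,m'$, using $\sum_m\widehat Y_{\ell m}^2=2\ell+1$. With Lemmas 3.2(i) and 3.3(ii), this gives
$$
|\chi_1|\le2\Big(\sum_\ell(2\ell+1)C_\ell\sqrt{1-R(\ell,L)}\Big)^2\le A\log^2(2+L).
$$
Also $|\chi_2|\le2c\,\gamma(L)$. Since $\log(2+L)\le Ac$ for $L\le N$, we get $|e(L)|\le Ac\log(2+L)$.

For fixed $L$, the term $\chi_2$ is much smaller than this. Lemma 3.2(i) and (iv) give $\sum_mC_\ell\|B_{\ell m}\|_2^2\le8L(L+1)\pi(\ell)$. The matrix $B_{\ell m}$ has components only in those $V_{\ell'}$ with $|\ell'-\ell|\le L$, and for these $\pi(\ell)\le(2L+1)\pi(\ell')$. Therefore
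$$
|\chi_2|\le8L(L+1)\sum_\ell\pi(\ell)\sum_{|\ell'-\ell|\le L}|\kappa(\ell')|\le8L(L+1)(2L+1)^2\,\|\kappa\|_{L^2(\pi)}.
$$
By Lemma 3.3(i), $\|\kappa\|_{L^2(\pi)}^2\le\sum_\ell(2\ell+1)C_\ell^2$, which is bounded independently of $N$. ∎

**Remark 3.5.** If $\mathcal K$ acted on each $B_\alpha$ as the scalar $c_N$, then $\chi_2$ would equal $2c_N\gamma(L)$, and this would cancel the term $12s\,\gamma(L)$ in (3.3). But the commutator $B$ lives at frequencies of order $N$, where $\kappa$ is bounded on average. This missing contribution allows a vanishing sextic coupling to have a finite effect.

### 3.4 Comparison with the literature

UV/IR mixing was found on noncommutative flat space in [14]. On the fuzzy sphere, Chu, Madore and Steinacker [7] expressed the nonplanar one-loop diagram through $6j$-symbols and found the harmonic numbers in its limit. The limit $\gamma(L)\to2H_L$ in Lemma 3.3 is their result. Steinacker [15] later derived the kernel $|x-y|^{-2}$ of the one-loop effective action by means of coherent states.

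Dolan, O'Connor and Prešnajder [16] showed that, in quartic perturbation theory, the anomaly comes only from tadpole diagrams. They proposed to remove it by normal ordering the vertex, which adds a nonlocal quadratic term to the action. Theorem 4.3(ii) justifies their prescription beyond perturbation theory, and for every polynomial. We have not found in the literature the cancellation by a sextic term, the violation of reflection positivity, or the classification of limits.

Nonperturbative studies of (1.1) have relied on simulations and approximations; see for instance [17, 18, 19]. Another noncommutative space carrying a rigorously constructed quartic field is the Moyal plane [20]. There the action includes a harmonic term that suppresses UV/IR mixing, and the limiting space remains noncommutative.

## 4 The continuum limit

### 4.1 Upper and lower bounds

We now check the two hypotheses of Lemma 2.1, uniformly in $N$. The first comes from the fact that the coefficients $R(\ell,L)$ also control the variance of a vertex.

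**Lemma 4.1.** *Let $k,k'\ge1$ and $d=k+k'$. Let $\Lambda$ be an equivariant map on $\mathcal A_N$ with eigenvalues in $[-1,1]$, and let $F(X)=\tau(X^k\Lambda(X^{k'}))$. Then for $M\ge1$,*
$$
\big\|{:}F(\Phi){:}-E_M{:}F(\Phi){:}\big\|_{L^2}\le AM^{-1/d}.
$$

*Proof.* The coefficients of $F(\Phi)$ are
$$
t_{\alpha_1\dots\alpha_d}=\big\langle\widehat Y_{\alpha_k}\cdots\widehat Y_{\alpha_1},\,\Lambda(\widehat Y_{\alpha_{k+1}}\cdots\widehat Y_{\alpha_d})\big\rangle,\qquad\langle a,b\rangle=\tau(a^*b).
$$
By (2.2), the squared norm is at most $d!$ times a sum of $d$ expressions
$$
I=\sum|t_{\alpha_1\dots\alpha_d}|^2f_1(\ell_1)\cdots f_d(\ell_d),
$$
in which one $f_i(\ell)$ equals $C_\ell1_{\ell>M}$ and the others equal $C_\ell$.

Define a positive operator on $\mathcal A_N$ by
$$
S=\sum f_1(\ell_1)\cdots f_k(\ell_k)\,|\widehat Y_{\alpha_k}\cdots\widehat Y_{\alpha_1}\rangle\langle\widehat Y_{\alpha_k}\cdots\widehat Y_{\alpha_1}|,
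$$
and define $S'$ in the same way from the products $\widehat Y_{\alpha_{k+1}}\cdots\widehat Y_{\alpha_d}$. Then $I=\operatorname{Tr}(S\Lambda S'\Lambda)$. All these operators are equivariant, so they are scalars on each $V_L$, and $I\le\operatorname{Tr}(SS')$. We may thus assume $\Lambda=1$.

In that case, the trace formula for $X\mapsto aXa^*$ gives
$$
I=n^{-2}\operatorname{Tr}(\mathcal K_{f_1}\cdots\mathcal K_{f_d})=\sum_L\pi(L)\hat f_1(L)\cdots\hat f_d(L)\le\prod_{i=1}^d\|\hat f_i\|_{L^d(\pi)}.
$$
By Lemma 3.3(i), each factor is bounded independently of $N$. The factor with the restriction $\ell>M$ is at most
$$
\Big(\sum_{\ell>M}(2\ell+1)C_\ell^{d'}\Big)^{1/d'}\le AM^{-2/d},\qquad d'=\frac d{d-1}.\qquad∎
$$

**Lemma 4.2.** *Let $1\le M\le N$ and $t=\log(2+M)$. Put $X=\Phi_M$ and $Z=X+iX'$, where $X'$ is an independent copy of $X$. For even $d$ and $1\le k\le d$,*
$$
\mathbb E'\|Z\|_d^k\le A\big(\|X\|_d^k+t^{k/2}\big),\qquad\mathbb E'\tau(Z^d)\ge\tfrac12\|X\|_d^d-At^{d/2}.
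$$

*Proof.* We follow the usual proof of the noncommutative Khintchine inequality. Let $f(\ell)=C_\ell1_{\ell\le M}$. The map $\mathcal K_f$ has norm at most $c_M\le At$ for every $\|\cdot\|_p$. Gaussian integration by parts and Hölder's inequality give
$$
\mathbb E'\tau(X'^d)=\sum_{i=0}^{d-2}\mathbb E'\tau\big(\mathcal K_f(X'^i)\,X'^{\,d-2-i}\big)\le(d-1)\,c_M\,\mathbb E'\tau(X'^{\,d-2}).
$$
By induction, $\mathbb E'\|X'\|_d^d\le At^{d/2}$, and the first inequality follows.

The number $\mathbb E'\tau(Z^d)$ is real, because $X'$ and $-X'$ have the same law. Expanding the power and applying Hölder's inequality to each word gives
$$
\mathbb E'\tau(Z^d)\ge\|X\|_d^d-A\sum_{i=1}^d\|X\|_d^{d-i}\,t^{i/2}.
$$
Young's inequality completes the proof. ∎

### 4.2 The large $N$ limit

**Theorem 4.3.** (i) *Let $\lambda_N\to\lambda>0$, $0\le s_N\to s$ and $r_N\to r$. Define $W_N$ by (1.2) and (3.2) with these parameters. Then the matrix models with interaction $\tau(W_N(\Phi))$ converge to $\nu_{\lambda,\,24s-4\lambda,\,r}$.*

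(ii) *Let $P$ be a real polynomial of even degree with positive leading coefficient. Then the matrix models with interaction ${:}\tau(P(\Phi)){:}$ converge to the $P(\phi)_2$ measure.*

*In both cases the densities with respect to $\mu$ converge in $L^p(\mu)$ for every $p<\infty$.*

*Proof.* (i) By Proposition 3.4 we may take $U_N={:}F_N(\Phi){:}$. That proposition and Lemma 3.3 also give
$$
|\theta(L)|\le A\log(2+L),\qquad\lim_{N\to\infty}\theta(L)=r+\beta H_L,\qquad\beta:=24s-4\lambda. \tag{4.1}
$$

We first bound $U_N-E_MU_N$. Lemma 4.1 applies to the terms of degree four and six, because $\Gamma/2c_N$ has eigenvalues in $[0,1]$. The quadratic term contributes a variance of at most $2\sum_{\ell>M}(2\ell+1)C_\ell^2\theta(\ell)^2\le A/M$. Hence
$$
\|U_N-E_MU_N\|_{L^2}\le AM^{-1/6}. \tag{4.2}
$$

Next let $M\le N$. In the notation of Lemma 4.2, $E_MU_N=\mathbb E'F_N(Z)$. The matrices $Z$ and $Z^2$ lie in $\bigoplus_{\ell\le2M}V_\ell$, where the eigenvalues of $\Gamma$ and $\Theta$ are bounded by $At$. Therefore
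$$
|\tau(Z\Theta(Z))|\le At\|Z\|_4^2,\qquad|\tau(Z^3\Gamma(Z))|+|\tau(Z^2\Gamma(Z^2))|\le At\|Z\|_6^4.
$$
Since $s_N\ge0$, Lemma 4.2 gives
$$
E_MU_N\ge\frac{\lambda_N}2\|X\|_4^4-At\|X\|_4^2-At^2+\frac{s_N}{c_N}\Big(\frac12\|X\|_6^6-At\|X\|_6^4-At^3\Big).
$$
For large $N$ we have $\lambda_N\ge\lambda/2$, so $E_MU_N\ge-At^3$. This also holds for $M>N$, where $E_MU_N=E_NU_N$. By Lemma 2.1, the functions $e^{-U_N}$ are bounded in every $L^p$, $p<\infty$.

Now fix $M$ and let $U=U_{\lambda,\beta,r}$. By (3.1) and (4.1), the coefficients of the polynomial $E_MU_N$ converge to those of $E_MU$. Indeed, the three terms with prefactor $s_N/c_N$ tend to zero, since the prefactor does and their other coefficients stay bounded. Together with (4.2) and $E_MU\to U$, this shows that $U_N\to U$ in $L^2$.

So $e^{-U_N}\to e^{-U}$ in probability. By the uniform bounds, $e^{-U}$ lies in every $L^p$, $p<\infty$, and the convergence holds in each of these spaces. In particular, the normalizing constants converge to a finite positive number.

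(ii) Let $d$ be the degree of $P$ and $U_N={:}\tau(P(\Phi)){:}$. Lemma 4.1 gives $\|U_N-E_MU_N\|_{L^2}\le AM^{-1/d}$; the linear term involves only $\xi_0$. Since $|\tau(Z^k)|\le\|Z\|_d^k$ for $k<d$, Lemma 4.2 and Young's inequality give $E_MU_N\ge-At^{d/2}$. By (3.1), $E_MU_N\to E_M\int{:}P(\phi){:}$ for each $M$. The proof now ends as in (i). ∎

The coherent states, which approximate the points of the sphere in [4], turn this into a statement about random functions on $\mathbb S^2$.

**Corollary 4.4.** *In both cases of Theorem 4.3, the field $x\mapsto(x|\Phi|x)$ under $\nu_N$ converges in law to $\phi$ under the limit measure, in every Sobolev space of negative order. All its smeared correlation functions converge.*

*Proof.* Put $w_\ell=0$ for $\ell>N$. The difference between $\phi$ and this field is $\sum_\alpha(1-w_\ell)\xi_\alpha Y_\alpha$. Under $\mu$, its squared Sobolev norm of order $-\varepsilon$ has expectation $\sum_\ell(2\ell+1)C_\ell^{1+\varepsilon}(1-w_\ell)^2$. This tends to zero by dominated convergence. The difference is Gaussian, so all moments of its norm tend to zero. The claims follow from Hölder's inequality and the convergence of the densities. ∎

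### 4.3 The anomaly and reflection positivity

**Theorem 4.5.** *Let $\lambda>0$ and $\beta\ge-4\lambda$, and let $\nu=\nu_{\lambda,\beta,r}$.*

(i) *There is a constant $m_*\in\mathbb R$ such that, as $\ell\to\infty$,*
$$
\big(\mathbb E_\nu\,\xi_{\ell m}^2\big)^{-1}=\ell(\ell+1)+2\beta H_\ell+m_*+o(1).
$$

(ii) *If $\beta<0$, then $\nu$ is not reflection positive.*

*In particular, the limit of the quartic model, for which $\beta=-4\lambda$, is not reflection positive for any $\lambda>0$ or $r\in\mathbb R$.*

*Proof.* Write $U=U_{\lambda,\beta,r}$. By Theorem 4.3, $e^{-U}$ lies in every $L^p$, $p<\infty$. For real smooth $h,h'$, the directional derivatives of $U$ are
$$
\partial_hU=4\lambda\,{:}\phi^3{:}(h)+2\phi\big((r+\beta H)h\big),\qquad\partial_h\partial_{h'}U=12\lambda\,{:}\phi^2{:}(hh')+2\langle h,(r+\beta H)h'\rangle.
$$
Two Gaussian integrations by parts give
$$
\mathbb E_\nu\big[\phi(C^{-1}h)\,\phi(C^{-1}h')\big]=\langle h,C^{-1}h'\rangle-\mathbb E_\nu[\partial_h\partial_{h'}U]+\mathbb E_\nu[\partial_hU\,\partial_{h'}U]. \tag{4.3}
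$$
To justify this, first replace $U$ by $E_MU$, a polynomial in finitely many variables that is bounded below. Its derivatives converge in $L^2$ to those above, hence in every $L^p$. Moreover $e^{-E_MU}\le E_Me^{-U}$ by Jensen's inequality, so $e^{-E_MU}\to e^{-U}$ in every $L^p$. We may thus let $M\to\infty$.

Orthogonality of Wick products of different degrees gives
$$
\|\partial_hU\|_{L^2}^2=96\lambda^2\iint h(x)\,C(x,y)^3\,h(y)\,dx\,dy+4\big\langle h,(r+\beta H)^2Ch\big\rangle.
$$
Both terms are quadratic forms of compact operators on $L^2(\mathbb S^2)$: the kernel $C(x,y)^3$ is square integrable, and $(r+\beta H_\ell)^2C_\ell\to0$. By hypercontractivity and Hölder's inequality, the last term of (4.3) therefore tends to zero whenever $h$ and $h'$ tend weakly to zero in $L^2(\mathbb S^2)$.

For (i), take $h=h'=Y_{\ell m}$. By rotation invariance, $\mathbb E_\nu\,{:}\phi^2{:}(g)$ is a constant multiple of $\int g$. So, for some constant $k$, (4.3) reads
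$$
C_\ell^{-2}\,\mathbb E_\nu\xi_{\ell m}^2=C_\ell^{-1}-2\beta H_\ell-k+o(1).
$$
Inverting and using $C_\ell H_\ell^2\to0$ gives (i).

For (ii), take the cap of radius $\varepsilon$ centred at a point of latitude $2\varepsilon$. Let $h_\varepsilon$ be smooth and supported in this cap, with $0\le h_\varepsilon\le1/\varepsilon$, and with $h_\varepsilon=1/\varepsilon$ on the concentric cap of radius $\varepsilon/2$. Put $h'_\varepsilon=h_\varepsilon\circ\vartheta$ and $f_\varepsilon=(\Delta+\frac14)h_\varepsilon$. Then $f_\varepsilon$ is supported in the open upper hemisphere.

The functions $h_\varepsilon$ and $h'_\varepsilon$ have disjoint supports and tend weakly to zero in $L^2(\mathbb S^2)$. All local terms in (4.3) vanish, and (2.3) gives
$$
\mathbb E_\nu\big[\phi(f_\varepsilon)\,\phi(f_\varepsilon\circ\vartheta)\big]=4\beta\iint\frac{h_\varepsilon(x)h'_\varepsilon(y)}{|x-y|^2}\,dx\,dy+o(1).
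$$
On the supports we have $|x-y|\le6\varepsilon$, and $\int h_\varepsilon\ge\varepsilon^{-1}\sin^2(\varepsilon/4)$. The double integral is thus bounded below by a positive constant. If $\beta<0$, then (2.4) fails for small $\varepsilon$. ∎

For the quartic model, part (i) shows that the one-loop correction $-8\lambda H_\ell$ of [7] describes the exact propagator at high frequency, however large the coupling.

### 4.4 Dependence on the bare parameters

One might hope that a different tuning of the quartic model avoids the anomaly. Our final result excludes this for convergence in total variation. We allow an arbitrary coefficient $z_N$ of the kinetic term, so that field rescalings are included.

We use the Carbery–Wright inequality [21]: for each $d$ there is a constant $A_d$ such that every nonzero real polynomial $F$ of degree at most $d$ in Gaussian variables satisfies
$$
\mu\big(|F|\le\varepsilon\|F\|_{L^2}\big)\le A_d\,\varepsilon^{1/d}\qquad\text{for all }\varepsilon>0. \tag{4.4}
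$$

**Theorem 4.6.** *Let $z_N$ be real numbers and $W_N$ real even polynomials of degree at most six. Suppose that the matrix models $\nu_N$ with interaction*
$$
\tfrac12(z_N-1)\,\tau(\Phi\Delta\Phi)+\tau(W_N(\Phi))
$$
*exist and converge in total variation. Write $W_N$ in the form (1.2), (3.2), with parameters $\lambda_N,s_N,r_N$. Then $z_N\to1$, these parameters converge to some $\lambda\ge0$, $s\ge0$, $r\in\mathbb R$, and the limit is $\nu_{\lambda,\,24s-4\lambda,\,r}$. Consequently:*

(i) *If every $W_N$ has degree at most four, the limit is either a free field or not reflection positive.*

(ii) *The limit is the local $\phi^4_2$ theory with coupling $\lambda>0$ exactly when $s=\lambda/6$.*

(iii) *No $\phi^6$ interaction survives in the limit.*

*Proof.* Write the density of $\nu_N$ as $e^{-U_N}$, absorbing the normalization into $U_N$. These densities converge in $L^1$ to a probability density $\rho$. On the set $\Omega=\{\rho>0\}$, which has positive measure, $U_N$ converges in measure to $-\log\rho$.

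So for each $\varepsilon>0$ and all large $N,N'$, we have $\mu(|U_N-U_{N'}|\le\varepsilon)\ge\frac12\mu(\Omega)$. By (4.4),
$$
\|U_N-U_{N'}\|_{L^2}\le\varepsilon\,\big(2A_6/\mu(\Omega)\big)^6 .
$$
Thus $U_N$ converges in $L^2$ to some $U$, and $\rho=e^{-U}$. In particular, each coefficient of $U_N$ in the basis of Wick monomials converges.

We read these coefficients off Proposition 3.4. Since $\Gamma(1)=0$, the coefficient of ${:}\xi_0^4{:}$ is $\lambda_N$. The coefficient of ${:}\xi_{\ell m}^2{:}$ is
$$
\tfrac12(z_N-1)\,\ell(\ell+1)+r_N+(12s_N-2\lambda_N)\,\gamma(\ell)-s_N\,e(\ell)/c_N. \tag{4.5}
$$
Hence $\lambda_N\to\lambda$, and $\ell=0$ gives $r_N\to r$. The cases $\ell=1,2$ show that both sequences
$$
(z_N-1)+(24+o(1))\,s_N\qquad\text{and}\qquad3(z_N-1)+(36+o(1))\,s_N
$$
converge. The limiting linear system is invertible, so $z_N\to z$ and $s_N\to s$.

For each $\ell$, (4.5) therefore tends to
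$$
y_\ell=\tfrac12(z-1)\ell(\ell+1)+r+(24s-4\lambda)H_\ell .
$$
Since $U\in L^2$, Bessel's inequality gives $\sum_\ell(2\ell+1)C_\ell^2y_\ell^2<\infty$. This forces $z=1$. Passing to the limit in $E_MU_N$ for each $M$, as in Theorem 4.3, we find that $U$ differs from $U_{\lambda,24s-4\lambda,r}$ by a constant.

By Jensen's inequality, $e^{-E_0U_N}$ and $e^{-E_0U}$ are integrable. The coefficient of $\xi_0^6$ in $E_0U_N$ is $s_N/c_N$, so $s_N\ge0$. Likewise $E_0U$ has degree at most four, and its coefficient of $\xi_0^4$ is $\lambda$, so $\lambda\ge0$.

In case (i) we have $s=0$. If $\lambda=0$, the limit is the free field with squared mass $\frac14+2r$. If $\lambda>0$, Theorem 4.5 applies. Parts (ii) and (iii) follow because the density determines the Wick coefficients of $U$ of positive degree. ∎

**Remark 4.7.** By Theorems 4.3 and 4.6, the non-Gaussian limits in total variation of these models are exactly the measures $\nu_{\lambda,\beta,r}$ with $\lambda>0$ and $\beta\ge-4\lambda$. The classification does not cover weaker limits that may be singular with respect to the free field, such as those at diverging coupling or on the Moyal plane. We also do not know whether the $P(\phi)_2$ theories of degree six or more can be obtained from (1.1) with potentials of still higher degree, without the Wick ordering of Theorem 4.3(ii).
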